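\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{mechanism}{Mechanism}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Kriz}{K\v{r}\'{\i}\v{z}}

\begin{document}

\title{The Price of Group Strategyproofness\\ for Location on Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A facility is to be placed on a network, without payments, on the basis of the locations reported by $n$ agents. Choosing the location of a random agent is strategyproof and approximates the social cost within a factor of two. In 2009, Alon, Feldman, Procaccia and Tennenholtz conjectured that no such guarantee survives collusion: on some network, no randomized \emph{group strategyproof} (GSP) mechanism has approximation ratio $o(n)$.

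We prove this conjecture and determine the exact constant. The best randomized GSP ratio, in the worst case over networks, is $n/2$, and it is achieved by tossing a coin between two fixed agents. Moreover, the ratio is at least $(n+4)/6$ on \emph{every} network that has a 2-connected part with three branch points, whatever the edge lengths. This covers $K_4$ and all other 3-connected graphs. The bounds follow from a dictatorship theorem for lotteries: under any unanimous GSP mechanism on such a network, some agent, alone against all the others, can move the facility a constant fraction of the way toward itself. We also answer the same authors' question about the maximum cost on a circle, by giving a GSP mechanism with the optimal ratio $3/2$.
\end{abstract}

\section{Introduction}

We study the placement of a single facility on a network, such as a road map or a communication network. Each of $n$ agents has an ideal point and pays its distance from the facility. The ideal points are private. A \emph{mechanism} asks for them and then chooses a location, possibly at random, but it may not charge or pay anyone. Its quality is its approximation ratio for the \emph{social cost} (the sum of the distances) or for the \emph{maximum cost}.

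A mechanism is \emph{strategyproof} (SP) if no agent can lower its expected cost by lying. It is \emph{group strategyproof} (GSP) if no coalition can lie so as to lower the expected cost of each of its members. The second requirement is the relevant one when agents can talk to each other, as neighbors choosing the site of a library can.

On a tree the median is GSP and minimizes the social cost. Once the network has a cycle, a deterministic SP mechanism with a finite ratio has a dictator on that cycle~\cite{SV02}, so its ratio is at least $n-1$. Alon, Feldman, Procaccia and Tennenholtz~\cite{AFPT09} showed that randomization removes this obstacle for individual incentives: the random dictator is SP and has ratio $2-2/n$ on every network. They proved that it is even GSP on a circle, but observed that a coalition can manipulate it at any vertex of degree three. They conjectured that on some network no randomized GSP mechanism has ratio $o(n)$~\cite[Conjecture 3.6]{AFPT09}. The question is whether lotteries offer a real escape from dictatorship when agents can collude. We show that, outside a narrow class of networks, they do not.

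\paragraph{Related work.}
Procaccia and Tennenholtz~\cite{PT09} initiated approximate mechanism design without money, with location on a line as their main example. Later work on randomized mechanisms for the social cost on networks has dealt mostly with individual incentives. Meir~\cite{Meir19} improved on the random dictator for three agents on a circle, and Rogowski and Dziubi\'nski~\cite{RD25} did so for odd $n$. A ratio of $3/2$ on the circle for all $n$ is due to Chan, Lin and Wang (see the account in~\cite{RD26}). The published lower bounds that we know of are constants close to one, such as $1.0782$ for three agents on a theta graph~\cite{RD26}. To our knowledge, no lower bound that grows with $n$ was known for randomized GSP mechanisms on any network.

The closest work is that of Tang, Yu and Zhao~\cite{TYZ20} on strictly convex normed spaces. They show that a unanimous, \emph{translation-invariant} GSP mechanism always places the facility between two fixed agents, and they obtain bounds of $n/2-1$ and $n/2$ for the social cost. We borrow three of their tools: merging agents into a few groups, the continuity of an agent's cost in its own location, and ruling out jumps of the outcome by moving two agents at once. Their theorem does not transfer to networks. A network has no translations, and locally it is a tree, on which the median is GSP and has no dictator. Any obstruction must therefore be global.

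For the maximum cost on a circle, Alon et al.~\cite{AFPT09,AFPT10} gave an SP mechanism with the optimal ratio $3/2$. It is not GSP, and they asked whether a GSP mechanism can match it~\cite{AFPT09}. Gomes et al.~\cite{GKSS26} obtain a GSP ratio of $3/2$ in a different model, in which the agents lie on a circle, distances are Euclidean, and the facility may be anywhere in the plane.

\paragraph{Our results and techniques.}

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Cost} & \textbf{Network} & \textbf{From~\cite{AFPT09}} & \textbf{This paper}\\
\hline
Social & Tree & $1$ & \\
 & Circle & UB $2-2/n$ & \\
 & Every rich network & UB $n-1$ & LB $(n+4)/6$, UB $n/2$ (Thms~\ref{thm:ub}, \ref{thm:main})\\
 & Worst with one cycle & UB $n-1$ & LB $n/2-1$, UB $n/2$ (Thms~\ref{thm:ub}, \ref{thm:uni})\\
 & Worst network & UB $n-1$ & $n/2$ (Cor~\ref{cor:tight})\\
\hline
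Maximum & Circle & LB $3/2$, UB $2$ & $3/2$ (Thm~\ref{thm:mc})\\
\hline
\end{tabular}
\caption{Optimal ratios of randomized GSP mechanisms. LB and UB are lower and upper bounds, and ``worst'' refers to the supremum over networks. The bound $n-1$ is that of a dictatorship.}
\label{tab}
\end{table}

Table~\ref{tab} summarizes the results. Call a network \emph{rich} if it has a 2-connected subnetwork in which at least three vertices have degree three or more. Every 3-connected graph is rich, and so is every grid with at least three rows and three columns. Our main theorem, in its simplest form, is the following.
\medskip

\noindent\textbf{Theorem~\ref{thm:main}.} For every unanimous GSP mechanism on a rich network there are an agent $i$ and points $a\ne b$ such that, when $i$ reports $a$ and all the others report $b$, the expected distance of the facility from $b$ is at least $d(a,b)/6$. Hence every GSP mechanism has ratio at least $(n+4)/6$ for the social cost.
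\medskip

The conjecture allowed the network to depend on $n$, but a single network on four vertices works for all $n$. We assume no anonymity, symmetry or continuity. With suitable edge lengths the constant $1/6$ approaches $1/2$, which matches a simple mechanism.
\medskip

\noindent\textbf{Corollary~\ref{cor:tight}.} For every $n\ge2$, the supremum over networks of the best randomized GSP ratio for the social cost is exactly $n/2$.
\medskip

The proof measures the \emph{pull} of a coalition, that is, how far it can move the facility away from a point at which everyone else is located. It has three steps. First, at a branch point $v$ of a 2-connected network, one of any three disjoint coalitions has no pull at all. Second, suppose that the agents occupy two antipodal points of a cycle through $v$. A coalition with no pull at $v$ cannot, by changing sides, carry the expected location of the facility past $v$. Third, these restrictions cannot hold at three different branch points if every single agent is weak. The last step is purely combinatorial and uses \Kriz's generalization~\cite{Kriz92} of the Alon--Frankl--Lov\'asz theorem on Kneser hypergraphs~\cite{AFL86}. The first two steps alone give a lower bound of $n/2-1$ on a network with just one cycle (Theorem~\ref{thm:uni}).

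For the maximum cost on a circle, in contrast, resisting coalitions costs nothing.
\medskip

\noindent\textbf{Theorem~\ref{thm:mc}.} On a circle, Mechanism~\ref{mech:mc} is GSP and has ratio $3/2$ for the maximum cost.

\paragraph{Open problems.}
Our classification of networks is not complete. In a network that is not rich, each maximal 2-connected part is a cycle or a bundle of paths with common ends. Some of these networks force a linear ratio when they may depend on $n$, but we do not know the answer for a fixed theta graph, or for a cycle with one pendant edge. We also leave open whether the random dictator is optimal among GSP mechanisms on a circle.

\section{Preliminaries}

We work in the model of~\cite{SV02,AFPT09}. A \emph{network} $G$ is a finite connected graph whose edges are curves of positive length. The agents and the facility may be anywhere on $G$, and $d$ is the shortest-path distance. The set of agents is $N=\{1,\dots,n\}$, where $n\ge2$. A \emph{mechanism} $f$ maps each profile $\bx\in G^n$ to a probability distribution on $G$. We identify a point with the distribution concentrated on it. The cost of a distribution $P$ to an agent at $x$ is
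\[
\cost(P,x)=\mathbb{E}_{z\sim P}[d(x,z)].
\]
The social cost of $P$ is $\sum_i\cost(P,x_i)$ and its maximum cost is $\mathbb{E}_{z\sim P}[\max_i d(x_i,z)]$. A mechanism has \emph{ratio} $\rho$ for one of these objectives if on every profile its cost is at most $\rho$ times the optimum $\opt$.

The mechanism is \emph{GSP} if for every profile $\bx$, every nonempty $S\subseteq N$, and every profile $\bx'$ that agrees with $\bx$ outside $S$, some $i\in S$ has $\cost(f(\bx'),x_i)\ge\cost(f(\bx),x_i)$. This is the weaker of the two usual definitions, so our lower bounds hold for both. The mechanism is \emph{unanimous} if $f(x,\dots,x)=x$ for all $x$. A mechanism with a finite ratio is unanimous.

A \emph{group} is a set of agents with a common location. We use two standard properties of a unanimous GSP mechanism (cf.~\cite{TYZ20}).
\begin{description}
\item[Continuity.] With the other reports fixed, the truthful cost of a group is a 1-Lipschitz function of its location. Indeed, a group at $x$ can report $x'$ and pay at most $d(x,x')$ more than a group at $x'$ does.
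\item[Efficiency.] No point $z$ is strictly better than $f(\bx)$ for all agents, since they could all report $z$.
\end{description}

A \emph{block} of $G$ is a maximal 2-connected subnetwork. A \emph{junction} of a block is a vertex at which at least three edges of the block meet. Thus $G$ is rich exactly when some block $H$ has at least three junctions. A \emph{base cycle} is a shortest cycle of such a block $H$ among those that pass through at least three of its junctions. Such cycles exist: suppressing the other vertices of $H$ and merging parallel edges leaves a simple 2-connected graph on at least three vertices.

When we work with a cycle $\Gamma$, we rescale $G$ so that $\Gamma$ has length $2$. Antipodal points of $\Gamma$ are then joined by arcs of length $1$, and $\hat x$ denotes the antipode of $x$.

\section{Social Cost}

We first give the upper bound and state the lower bound. We then introduce the two lemmas behind it, and apply them to networks with one cycle and to rich networks.

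\subsection{The Optimal Ratio}

The following mechanism is a simplified version of one in~\cite{TYZ20}.

\begin{mechanism}\label{mech:two}
Given $\bx\in G^n$, return $x_1$ or $x_2$, each with probability $1/2$.
\end{mechanism}

\begin{theorem}\label{thm:ub}
On every network, Mechanism~\ref{mech:two} is GSP and has ratio $n/2$ for the social cost.
\end{theorem}

\begin{proof}
A coalition that changes the outcome contains agent 1 or agent 2. If it contains only one of them, that agent cannot gain. If it contains both, they cannot both gain, because their truthful costs add up to $d(x_1,x_2)$, the least possible sum.

Let $y$ be an optimal location. The social cost of $x_j$ is at most $\sum_{i\ne j}[d(x_j,y)+d(y,x_i)]=\opt+(n-2)d(x_j,y)$. Now average over $j=1,2$ and use $d(x_1,y)+d(x_2,y)\le\opt$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a rich network with a base cycle that passes through $m\ge3$ junctions of its block. For every unanimous GSP mechanism there are an agent $i$ and points $a\ne b$ such that, when $i$ reports $a$ and all the others report $b$, the expected distance of the facility from $b$ is at least $\left(\frac12-\frac1m\right)d(a,b)$. Every GSP mechanism on $G$ has ratio at least
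\[
\frac n2-\frac{n-2}{m}\ \ge\ \frac{n+4}{6}
\]
for the social cost.
\end{theorem}

In a wheel with $m$ unit rim edges and spokes of length $m$, the rim is a base cycle. Letting $m$ grow, we obtain the following.

\begin{corollary}\label{cor:tight}
For every $n\ge 2$, the supremum over networks of the best randomized GSP ratio for the social cost is exactly $n/2$.
\end{corollary}

\subsection{The Pull of a Coalition}

Fix a unanimous GSP mechanism. For $S\subseteq N$, let $F_S(x,y)$ be the outcome when $S$ reports $x$ and $N\setminus S$ reports $y$. The \emph{pull} of $S$ is
\[
u_S(x,y)=\cost(F_S(x,y),y).
\]
In particular $u_\emptyset=0$ and $u_N=d$. We write $u_i$ for $u_{\{i\}}$.

\begin{lemma}\label{lem:pull}
The pull has the following properties.
\begin{enumerate}
\item[(a)] $\cost(F_S(x,y),x)=u_{N\setminus S}(y,x)=d(x,y)-u_S(x,y)$. Hence $F_S(x,y)$ is supported on shortest paths between $x$ and $y$.
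\item[(b)] $u_S(x,y)$ is 1-Lipschitz in $y$, and $d(x,y)-u_S(x,y)$ is 1-Lipschitz in $x$. Hence $u_S$ is continuous.
\item[(c)] If $S\subseteq T$ then $u_S\le u_T$.
\item[(d)] If $u_S(x,v)=0$ for some $x\ne v$, then the same holds throughout the component of $G\setminus\{v\}$ that contains $x$.
\item[(e)] For $x\ne y$, the ratio for the social cost is at least $1+(n-2)\,u_i(x,y)/d(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The costs at $x$ and at $y$ add up to at least $d(x,y)$, with equality if one of them is zero. If the sum were larger, some point on a shortest path would improve both, contrary to efficiency. This proves (a), and (b) follows from continuity. For (c), note that the group $T$ at $x$ can obtain $F_S(x,y)$ by having $T\setminus S$ report $y$. For (e), the profile with $i$ at $x$ and the others at $y$ has $\opt=d(x,y)$, and the mechanism's social cost is $d(x,y)+(n-2)u_i(x,y)$.

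For (d), the set $\{x\ne v:u_S(x,v)=0\}$ is closed in $G\setminus\{v\}$, so it suffices to show that it is open. Let $x$ belong to it and let $x'$ be close enough to $x$. Along each edge leaving $x$, the function $d(v,\cdot)$ initially has slope $+1$ or $-1$. So either every shortest path from $v$ to $x'$ passes through $x$, or every such path extends to a shortest path from $v$ to $x$. In both cases each $z\ne v$ on such a path has $d(x,z)<d(x,v)$. By (a), unless $F_S(x',v)=v$, the group $S$ at $x$ would gain by reporting $x'$.
\end{proof}

If $v$ lies on a cycle $\Gamma$, we say that $S$ is \emph{null at $v$} if $u_S(x,v)=0$ for some $x\in\Gamma\setminus\{v\}$. By (d), this then holds for all such $x$. The agents outside a null set can force the outcome $v$ by reporting $v$.

Our first key lemma says that branch points create coalitions with no pull.

\begin{lemma}[Tripod lemma]\label{lem:tripod}
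Let $x_1,x_2,x_3$ be interior points of three different edges at a vertex $v$, and let $(S_1,S_2,S_3)$ be a partition of $N$. Then $u_{S_k}(x_k,v)=0$ for some $k$.
\end{lemma}

The intuition is that an efficient lottery cannot put weight on all three edges. If all three groups had pull, one could move them so as to pass from one pair of edges to another, and in between the facility would have to stay at $v$. The difficulty is that the outcome may jump when a group moves, since only that group's own cost is continuous. The proof, in Appendix~\ref{app:tripod}, shows that a pair of groups could exploit such a jump.

The second lemma needs a cycle whose geometry is not disturbed by the rest of the network. Call a cycle $\Gamma$ of length 2 \emph{taut} if it satisfies two conditions.
\begin{enumerate}
\item[(T1)] The distance between two points of $\Gamma$ is the length of the shorter arc between them.
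\item[(T2)] Every open arc of length 1 contains a point $c$ with the following property. Let $x,y\in\Gamma$ with $d(x,y)<1$, let $z$ lie on a shortest path of $G$ between them, and let $\bar z$ be the point of their shorter arc with $d(x,\bar z)=d(x,z)$. Then $d(c,z)=d(c,\bar z)$.
\end{enumerate}
Condition (T2) is automatic when these shortest paths are unique, and it serves only to handle ties in edge lengths. In particular, if $G$ has just one cycle, that cycle is taut.

\begin{lemma}[Crossing lemma]\label{lem:cross}
Let $a,b$ be antipodal points of a taut cycle $\Gamma$, let $v\in\Gamma$, and let $C$ be null at $v$. Then there is no $A\subseteq N$ with
\[
u_A(a,b)<d(v,b)<u_{A\cup C}(a,b).
\]
\end{lemma}

The proof, in Appendix~\ref{app:cross}, uses nearly antipodal groups, an idea suggested by the analysis of the circle in~\cite{AFPT09}. We place $A$ and the remaining agents $B$ so that the short arc between them passes through $v$, and we place $C$ on the long arc. Since $A\cup B$ can force $v$, rotating the two groups leads to a position in which the facility essentially stays on their short arc. This is so bad for $C$ that it can make a profitable deal with $A$ or with $B$.

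\subsection{Networks with One Cycle}

The two lemmas already prove the conjecture in its original form.

\begin{theorem}\label{thm:uni}
Suppose that $G$ has exactly one cycle, and that more than $2^n$ vertices of this cycle have degree at least three. Then every GSP mechanism on $G$ has ratio at least $n/2-1$ for the social cost.
\end{theorem}

\begin{proof}
Suppose that the ratio is smaller, so that $n>4$. Choose antipodal points $a,b$ of the cycle such that its vertices of degree at least three are at distinct distances from $b$. Put $g(S)=u_S(a,b)$. For one of these vertices $v$, the number $\lambda=d(v,b)$ is not a value of $g$.

Let $x$ be an interior point of an edge that leaves the cycle at $v$, and let $i\ne j$ be agents. If $u_{N\setminus\{i,j\}}(x,v)=0$, then the profile with $i,j$ at $v$ and the others at $x$ shows that the ratio is at least $(n-2)/2$. So this pull is positive, and by Lemma~\ref{lem:tripod} one of $\{i\},\{j\}$ is null at $v$. Hence there is an agent $i$ such that every other agent is null at $v$.

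By Lemma~\ref{lem:cross} and monotonicity, adding an agent other than $i$ to $S$ does not change the sign of $g(S)-\lambda$. As $g(\emptyset)<\lambda<g(N)$, we get $g(N\setminus\{i\})<\lambda<g(\{i\})$. Therefore
\[
u_i(a,b)+u_i(b,a)=g(\{i\})+1-g(N\setminus\{i\})>1 .
\]
By Lemma~\ref{lem:pull}(e) the ratio exceeds $n/2$, a contradiction.
\end{proof}

\subsection{Rich Networks}

On a fixed network we cannot avoid the values of $g$. Indeed, $g$ may be equal to $d(v,b)$ for a whole range of coalitions, and may pass this level through a sequence of null agents. We show that it cannot do so at three levels. Two more lemmas are needed, and they are proved in Appendices~\ref{app:taut} and~\ref{app:levels}.

\begin{lemma}\label{lem:taut}
Every base cycle is taut.
\end{lemma}

Let $g:2^N\to\mathbb R$ be nondecreasing. A set $C\subseteq N$ \emph{crosses} a level $\lambda$ if $g(A)<\lambda<g(A\cup C)$ for some $A\subseteq N$.

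\begin{lemma}[Three levels]\label{lem:levels}
Let $\lambda_1<\lambda_2<\lambda_3$, and suppose that $g(\{i\})<\lambda_1$ and $g(N\setminus\{i\})>\lambda_3$ for every $i\in N$. Then one of the three levels is crossed by three pairwise disjoint sets.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma$ be the base cycle and $H$ its block. Let $v\in\Gamma$ be a junction. Since $H\setminus\{v\}$ is connected, Lemma~\ref{lem:pull}(d) shows that a set which is not null at $v$ has positive pull along every edge of $H$ at $v$. Three pairwise disjoint sets of this kind could be enlarged to a partition of $N$, by Lemma~\ref{lem:pull}(c), and this would contradict Lemma~\ref{lem:tripod}. So among any three pairwise disjoint sets, one is null at $v$.

Identify antipodal points of $\Gamma$ to obtain a circle of length 1. The $m$ junctions, counted with multiplicity, divide it into $m$ gaps, and some two consecutive gaps have total length at most $2/m$. Hence there are three junctions $v_1,v_2,v_3$ and a point $w\in\Gamma$ such that each $v_k$ is within $\eta=1/m$ of $w$ or of $\hat w$. Let $\epsilon>0$. Choose $b\in\Gamma$ within $\epsilon$ of a point halfway between $w$ and $\hat w$, such that the numbers $\lambda_k=d(v_k,b)$ are distinct. After renumbering,
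\[
\tfrac12-\eta-\epsilon\le\lambda_1<\lambda_2<\lambda_3\le\tfrac12+\eta+\epsilon .
\]

Let $a=\hat b$ and $g(S)=u_S(a,b)$. By Lemmas~\ref{lem:taut} and~\ref{lem:cross}, a set that crosses $\lambda_k$ is not null at $v_k$. So no level is crossed by three pairwise disjoint sets. By Lemma~\ref{lem:levels}, some agent $i$ satisfies
\[
u_i(a,b)=g(\{i\})\ge\lambda_1\qquad\text{or}\qquad u_i(b,a)=1-g(N\setminus\{i\})\ge1-\lambda_3 .
\]
Let $\epsilon\to0$. Since pulls are continuous and $\Gamma$ is compact, some agent has pull at least $1/2-\eta$ at some antipodal pair. Lemma~\ref{lem:pull}(e) gives the bound on the ratio.
\end{proof}

The proof works for any $\eta$ such that three junctions are within $\eta$ of $w$ or $\hat w$. Consider $K_4$ with a triangle of edge lengths $\eta,\eta,2-2\eta$ and with the other three edges of length 2. Its GSP ratio is at least $n/2-(n-2)\eta$. Thus Corollary~\ref{cor:tight} holds even for networks with four vertices.

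\section{Maximum Cost}

Let $G$ be a circle of length 2. No randomized SP mechanism has ratio below $3/2$ for the maximum cost~\cite{AFPT09,PT09}. Like the hybrid mechanism of~\cite{AFPT09}, ours uses the Left-Right-Middle lottery of~\cite{PT09} when the agents fit in a semicircle. The new idea is that in all other cases we can afford a lottery that has the same cost at every point of the circle.

\begin{mechanism}\label{mech:mc}
Given $\bx\in G^n$:
\begin{enumerate}
\item If the agents lie in an open semicircle, let $[l,r]$ be the shortest arc containing them. Return $l$ and $r$ with probability $1/4$ each, and the midpoint of the arc with probability $1/2$.
\item Otherwise, let $y$ minimize the maximum cost. Return $y$ and $\hat y$ with probability $1/2$ each.
\end{enumerate}
\end{mechanism}

\begin{theorem}\label{thm:mc}
On a circle, Mechanism~\ref{mech:mc} is GSP and has ratio $3/2$ for the maximum cost.
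\end{theorem}

\begin{proof}
In case 1 the midpoint is optimal and each end has maximum cost $2\cdot\opt$. In case 2 we have $\opt\ge1/2$, so $\hat y$ has maximum cost at most $1\le2\cdot\opt$. The ratio is at most $3/2$ in both cases.

In case 2 every point of the circle has cost exactly $1/2$. In case 1, let $2L<1$ be the length of $[l,r]$. A point at distance $t\le1/2$ from the midpoint has cost $(t+\max\{t,L\})/2$. The costs of antipodal points add up to 1. So the points with cost less than $1/2$ are exactly those of the open semicircle centered at the midpoint. In particular, a truthful agent never pays more than $1/2$.

Suppose that all members of a coalition gain by lying. Their new costs are less than $1/2$, so the reported profile falls under case 1, with some arc $[l',r']$. The open semicircle centered at its midpoint contains all the reports and the true locations of the coalition. Thus both profiles lie in this semicircle, which we may regard as an interval.

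It remains to recall why the lottery is GSP on an interval~\cite{PT09}. An agent at $x$ pays $\frac12\max\{x-l,r-x\}$ when all are truthful, and at least $\frac12\max\{x-l',r'-x\}$ after the deviation. If $l'\le l$ and $r'\ge r$, nobody gains. Otherwise, say $l'>l$. Then an agent at $l$ is in the coalition, and it gains only if $r'<r$. So an agent at $r$ is in the coalition as well. But the truthful costs of these two add up to $r-l$, so they cannot both gain.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:tripod}}\label{app:tripod}

Suppose that all three pulls are positive. Then no $S_k$ is empty. Choose $\ell>0$ so small that the initial segments of length $\ell$ of the three edges form a tripod in which the path between any two points is their unique shortest path in $G$. For $s\in[0,\ell]$, let $x_k(s)$ be the point of the $k$th arm at distance $s$ from $v$. By Lemma~\ref{lem:pull}(d), $u_{S_k}(x_k(s),v)>0$ for all $s>0$.

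For $\bs=(s_1,s_2,s_3)\in[0,\ell]^3$, let $P_\bs$ be the outcome when each $S_k$ reports $x_k(s_k)$. We measure the \emph{payoff} of a group by how much less it pays than it would with the facility at $v$. The truthful payoffs are
\[
r_k(\bs)=s_k-\cost(P_\bs,x_k(s_k)).
\]
They have the following properties.
\begin{enumerate}
\item[(P1)] $r_k$ is nondecreasing and 2-Lipschitz in $s_k$. This follows from continuity.
\item[(P2)] If $S_k$ is located at $x_k(s_k)$ and the reports are $\bs'$, its payoff is at least $r_k(\bs')-2\max\{s'_k-s_k,0\}$. Also, $r_j+r_k\le0$ for $j\ne k$. Both follow from the triangle inequality.
\item[(P3)] $\cost(P_\bs,v)\ge u_{S_k}(x_k(s_k),v)$ for each $k$. Otherwise the other two groups, when located at $v$, would gain by reporting according to $\bs$.
\item[(P4)] Some pair $j\ne k$ has $r_j+r_k=0$. For any such pair, the third group has payoff $-\cost(P_\bs,v)$.
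\end{enumerate}
To prove (P4), suppose that all three pairwise sums are negative. If all payoffs are negative, then $v$ is better for everyone, contrary to efficiency. So say $r_1\ge0$. We have $r_1<s_1$, since otherwise $P_\bs=x_1(s_1)$ and $r_1+r_2=0$. For small $\epsilon>0$, the point $x_1(r_1+\epsilon)$ gives the payoffs $r_1+\epsilon$, $-r_1-\epsilon$, $-r_1-\epsilon$, which again are better for everyone. Finally, if $r_j+r_k=0$, then $P_\bs$ is supported on arms $j$ and $k$, and the third group reaches each of these points through $v$.

\paragraph{A balanced profile.}
At $\bs=(\ell,\ell,\ell)$ some payoff is nonnegative by (P4), say $r_1$. At $(0,\ell,\ell)$ we have $r_1\le0$. So $r_1=0$ at some profile $(s_1,\ell,\ell)$. There $r_2,r_3\le0$, and by (P4) one of them is zero, say $r_2$.

From now on fix $s_3=\ell$, and write
\[
u=u_{S_3}(x_3(\ell),v)>0,\qquad \phi(s,t)=r_1(s,t,\ell),\qquad\psi(s,t)=r_2(s,t,\ell).
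\]
By (P3) and (P4), we have $\phi(0,t)\le-u$ and $\psi(s,0)\le-u$, and at every point $(s,t)$,
\begin{equation}\label{eq:gap}
\phi+\psi=0\qquad\text{or}\qquad\min\{\phi,\psi\}\le-u .
\end{equation}

\paragraph{Moving toward $v$.}
Let $Z$ be the set of points at which $\min\{\phi,\psi\}\ge-u/2$. It contains the balanced profile. On $Z$ we have $\phi+\psi=0$, and both coordinates are at least $u/4$ by (P1). Put $h=u/20$, and choose $(s,t)\in Z$ such that $s+t$ exceeds its infimum over $Z$ by less than $h$. By symmetry, assume that $\gamma=\phi(s,t)$ lies in $[0,u/2]$.

The point $(s-h,t)$ is not in $Z$, and $\phi(s-h,t)\in[\gamma-2h,\gamma]\subseteq[-u/2,u/2]$. So \eqref{eq:gap} gives $\psi(s-h,t)\le-u$. By (P1),
\begin{equation}\label{eq:low}
\psi(s-h,\tau)\le-u\qquad\text{for all }\tau\in[0,t].
\end{equation}

Call $\tau\in[0,t]$ \emph{good} if $\phi(s,\tau)+\psi(s,\tau)=0$ and $\psi(s,\tau)\ge-\gamma-2h$. The value $t$ is good. We show that if $\tau$ is good, then $\tau>h$ and $\tau-h$ is good. This is clearly impossible, and so will finish the proof.

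Let $\tau$ be good. Since $\psi(s,\tau)\ge-0.6u$ and $\psi(s,0)\le-u$, we have $\tau\ge0.2u>h$. By (P1), we also have $\psi(s,\tau-h)\ge-0.7u$ and $\phi(s,\tau)=-\psi(s,\tau)\ge-\psi(s,t)\ge0$.

First let $S_1,S_2$ be located at $(s-h,\tau-h)$ and report $(s,\tau)$. By (P2) the payoff of $S_2$ is at least $-0.7u$, so it gains, by \eqref{eq:low}. Hence $S_1$ does not gain, and
\[
\phi(s,\tau-h)\ge\phi(s-h,\tau-h)\ge\phi(s,\tau)-2h>-u .
\]
By \eqref{eq:gap}, $\phi(s,\tau-h)+\psi(s,\tau-h)=0$.

Next let $S_1,S_2$ be located at $(s-h,t)$ and report $(s,\tau-h)$. Again the payoff of $S_2$ is at least $-0.7u$, so it gains. Hence $\phi(s,\tau-h)-2h\le\phi(s-h,t)\le\gamma$. This gives $\psi(s,\tau-h)\ge-\gamma-2h$, so $\tau-h$ is good.\qed

\section{Proof of Lemma~\ref{lem:cross}}\label{app:cross}

Suppose that such a set $A$ exists. By monotonicity we may take it to be disjoint from $C$. Let $B=N\setminus(A\cup C)$, and let $t_0\in(0,1)$ be the distance $d(v,b)$ in the statement. Identify $\Gamma$ with $\mathbb R/2\mathbb Z$ so that $v=0$ and the two antipodal points are $t_0-1$ and $t_0$. From now on, $a$ and $b$ denote variable locations of $A$ and $B$. Our assumption reads
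\begin{equation}\label{eq:assume}
u_A(t_0-1,t_0)<t_0\qquad\text{and}\qquad u_B(t_0,t_0-1)<1-t_0 .
\end{equation}
It is symmetric under reflecting $\Gamma$ in $v$ and exchanging $A$ with $B$.

Clearly $C$ is nonempty. If $A$ were empty, Lemma~\ref{lem:pull}(b) would give $u_{A\cup C}(t_0-1,t_0)\le u_C(t_0-1,0)+t_0=t_0$, contrary to the assumption. So $A$ is nonempty, and by symmetry so is $B$.

For real $a\le b\le a+1$, the quantity $b-u_A(a,b)=a+[d(a,b)-u_A(a,b)]$ is nondecreasing in each variable, by Lemma~\ref{lem:pull}(b). Starting from \eqref{eq:assume}, and increasing first $a$ and then $b$, we obtain
\begin{equation}\label{eq:mono}
u_A(a,b)<b\qquad\text{whenever } t_0-1\le a\le0\text{ and }t_0\le b\le a+1 .
\end{equation}

Fix a point $c\in(t_0,t_0+1)$ as in (T2). Let $P(a,b)$ be the outcome when $A,B,C$ report $a,b,c$. For $a\le0\le b$ with $b-a<1$, define the payoffs
\[
r_A=-a-\cost(P(a,b),a),\qquad r_B=b-\cost(P(a,b),b).
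\]
The triangle inequality gives $r_A+r_B\le0$. Since $A\cup B$ can force $v$, we also have $\max\{r_A,r_B\}\ge0$.

\paragraph{Step 1: both payoffs can be made close to zero.}
For small $\delta>0$, let $D_\delta$ be the compact set of pairs $(a,b)$ with
\[
\max\{-1,c-2\}\le a\le0,\qquad 0\le b\le\min\{1,c\},\qquad 1-3\delta\le b-a\le1-\delta .
\]
Let $L$ be the segment of $D_\delta$ on which $b-a=1-2\delta$.

Some point of $L$ has $r_B\ge0$. If $c<1$, take $b=c$. Then $P(a,b)=F_A(a,b)$, and $r_B>0$ by \eqref{eq:mono}. If $c\ge1$, take $a=0$. Then either $r_A<0$, so that $r_B\ge0$, or $P(a,b)=v$, so that $r_B=0$. By symmetry, some point of $L$ has $r_A\ge0$.

We claim that for each $\epsilon>0$ some point of $D_\delta$ has $r_A,r_B>-\epsilon$. If not, every point is of one of two types: either $r_A\ge0$ and $r_B\le-\epsilon$, or $r_B\ge0$ and $r_A\le-\epsilon$. By continuity, $r_A$ is 2-Lipschitz in $a$ and $r_B$ is 2-Lipschitz in $b$. So changing one coordinate by less than $\epsilon/2$ preserves the type. Any two points of $L$ are joined by a staircase of such steps inside $D_\delta$. But $L$ contains points of both types, and this proves the claim.

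\paragraph{Step 2: the group $C$ is then badly served.}
Keep $\delta$ fixed and let $\epsilon\to0$. Along a subsequence, the points from Step 1 converge to some $(a,b)\in D_\delta$, and their outcomes converge weakly to a distribution $P$. In the limit both payoffs are zero, that is, $\cost(P,a)=-a$ and $\cost(P,b)=b$. So $P$ is supported on shortest paths between $a$ and $b$, and its image under the map $z\mapsto\bar z$ of (T2) is a distribution on $[a,b]$ with mean 0. On this arc, $d(c,z)=\min\{c-z,z+2-c\}$ is concave. Hence
\[
\cost(P,c)\ge\Lambda(a,b):=\frac{b}{b-a}\,d(c,a)+\frac{-a}{b-a}\,d(c,b).
\]
It follows that each $D_\delta$ contains a point with $|r_A|,|r_B|\le\delta$ and $\cost(P(a,b),c)\ge\Lambda(a,b)-\delta$.

Now let $\delta\to0$. A subsequence $(a_k,b_k)$ of these points converges to $(t-1,t)$, where $0\le t\le1$ and $t\le c\le t+1$. By symmetry, assume that $t\ge t_0$. Then $s=c-t$ lies in $[0,1)$. With $P_k=P(a_k,b_k)$ we have
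\begin{equation}\label{eq:truth}
\lim_k\cost(P_k,b_k)=t,\qquad\liminf_k\cost(P_k,c)\ge\Lambda^*:=t(1-s)+(1-t)s .
\end{equation}

\paragraph{Step 3: the groups $B$ and $C$ have a profitable lie.}
Let $B\cup C$ report $t+x$, for some $x\in[0,s]$ that does not depend on $k$. The outcome becomes $Q_k=F_A(a_k,t+x)$. Define the continuous function
\[
\mu(x)=x+u_A(t-1,t+x).
\]
By \eqref{eq:mono}, $\mu(0)<t$. By the triangle inequality, $\limsup_k\cost(Q_k,b_k)\le\mu(x)$. So $B$ gains for all large $k$ whenever $\mu(x)<t$. It remains to find such an $x$ for which $C$ gains too.

\emph{Case 1: $\mu(s)<t$.} Take $x=s$. Then $\cost(Q_k,c)$ tends to $\mu(s)-s<t-s\le\Lambda^*$. By \eqref{eq:truth}, $C$ gains for all large $k$.

\emph{Case 2: $\mu(s)\ge t$.} We first check that $t<1$. If $t=1$, then $u_A(v,c)\ge1-s=d(v,c)$, so $B\cup C$ is null at $v$. This gives $\mu(0)=u_A(v,\hat v)=1$, contrary to $\mu(0)<t$.

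Let $x^*\in(0,s]$ be the least solution of $\mu(x)=t$, and let $0<x<x^*$. For large $k$, the arc $[t+x,a_k+2]$ has length less than 1 and contains $c$, so $d(c,\cdot)$ is convex on it. By Lemma~\ref{lem:pull}(a) and (T2), we may replace $Q_k$ by its image on this arc without changing the cost of $C$. That cost is therefore at most the cost of the distribution on the two ends of the arc that has the same mean. As $k\to\infty$, the weight of the end $t+x$ tends to $w(x)=(1-\mu(x))/(1-x)$. Thus
\[
\limsup_k\cost(Q_k,c)\le\beta(x):=w(x)(s-x)+(1-w(x))(1-s).
\]
The function $\beta$ is continuous on $[0,s]$, and substituting $\mu(x^*)=t$ gives
\[
\Lambda^*-\beta(x^*)=\frac{2x^*(1-s)(1-t)}{1-x^*}>0 .
\]
So for $x$ slightly below $x^*$ we have both $\mu(x)<t$ and $\beta(x)<\Lambda^*$.

In both cases all members of $B\cup C$ gain when $k$ is large, which contradicts group strategyproofness.\qed

\section{Proof of Lemma~\ref{lem:taut}}\label{app:taut}

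Let $\Gamma$ be a base cycle, of length 2, in the block $H$. A \emph{chord} is a path that meets $\Gamma$ exactly in its two ends. A chord lies in $H$, and its ends are junctions.

Let $\Pi$ be a chord with ends $p,q$, and let $J$ be a shortest arc of $\Gamma$ between them. Suppose that their lengths satisfy $|\Pi|\le|J|$ and $|\Pi|<1$. The cycle $\Pi\cup J$ is shorter than $\Gamma$, so its only junctions are $p$ and $q$. Replacing $J$ by $\Pi$ therefore gives a cycle through all the junctions of $\Gamma$, and by minimality $|\Pi|=|J|$. In particular, no chord is shorter than its arc. Since a path between points of $\Gamma$ consists of arcs and chords, (T1) follows.

For (T2), take $c$ to be a junction in the given open arc if there is one, and any point of that arc otherwise. In either case, $c$ is not an interior point of any arc $J$ as above, because $J$ has length less than 1, its ends are junctions, and it contains no other junction.

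Consider a shortest path between $x,y\in\Gamma$, where $d(x,y)<1$. Each of its chords is a chord $\Pi$ as above, and replacing each by its arc $J$ yields the shorter arc between $x$ and $y$. So either $z=\bar z$, or $z$ and $\bar z$ are corresponding interior points of some $\Pi$ and $J$. In the latter case they have the same distance from $p$ and the same distance from $q$. Neither $\Pi$ nor $J$ has an interior junction, so every path from $c$ to $z$ or to $\bar z$ passes through $p$ or $q$. Hence $d(c,z)=d(c,\bar z)$.\qed

\section{Proof of Lemma~\ref{lem:levels}}\label{app:levels}

We use \Kriz's lower bound on the chromatic number of Kneser hypergraphs, in the following form. An elementary proof is given in~\cite{Mat02}.

\begin{theorem}[\Kriz~\cite{Kriz92}]\label{thm:kriz}
Let $\mathcal F$ be a family of nonempty subsets of a finite set $N$, and let $q\ge2$. Suppose that $\mathcal F$ is the union of $p$ families, none of which has $q$ pairwise disjoint members. Then there are a set $R\subseteq N$ with $|R|\le p(q-1)$ and a partition of $N\setminus R$ into $q$ possibly empty parts, such that no part contains a member of $\mathcal F$.
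\end{theorem}

Suppose that no level is crossed by three pairwise disjoint sets. Write $X+i$ for $X\cup\{i\}$. Call a set $X$ \emph{heavy} if $g(X)\ge\lambda_2$, \emph{blocking} if $g(N\setminus X)\le\lambda_2$, and \emph{light} if it is neither. Singletons are light, and subsets of light sets are light. We make three observations.
\begin{enumerate}
\item[(O1)] If $X+i$ is heavy, then $X$ crosses $\lambda_1$. Indeed, $g(\{i\})<\lambda_1<g(X+i)$.
\item[(O2)] If $X+i$ is blocking, then $X$ crosses $\lambda_3$. Indeed, for $A=N\setminus(X+i)$ we have $g(A)<\lambda_3<g(N\setminus\{i\})\le g(A\cup X)$.
\item[(O3)] If $(X,Y,Z)$ is a partition of $N$ in which $Y$ is not heavy and $Z$ is not blocking, then $X$ crosses $\lambda_2$. Indeed, $g(Y)<\lambda_2<g(Y\cup X)$.
\end{enumerate}
By (O3), $N$ cannot be partitioned into three light sets.

Let $\mathcal F_1$ consist of the sets $X$ such that $X+i$ is heavy for some $i$, and let $\mathcal F_2$ consist of those such that $X+i$ is blocking for some $i$. Neither family contains the empty set. By (O1) and (O2), neither has three pairwise disjoint members. Theorem~\ref{thm:kriz} gives a partition $(X_1,X_2,X_3,R)$ of $N$ with $|R|\le4$, such that $X_j+i$ is light for all $j$ and all $i\in N$. If $|R|\le3$, we can distribute $R$ among the parts and obtain a partition into three light sets. So $|R|=4$. Fix distinct elements $r_1,r_2,r_3\in R$.

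Call a pair $e\subset R$ \emph{heavy for $k$} if $X_k\cup e$ is heavy, and \emph{blocking for $k$} if $X_k\cup e$ is blocking. We need one more observation.
\begin{enumerate}
\item[(O4)] Let $j\ne k$. If some pair $e\subset R\setminus\{r_j\}$ is not heavy for $k$, or is not blocking for $k$, then $X_j+r_j$ crosses $\lambda_2$.
\end{enumerate}
To see this, add the remaining element of $R$ to the third part, which stays light, and apply (O3).

We claim that some index has no heavy pair. Suppose not, and let $R_k$ be the union of the pairs that are heavy for $k$. Then $|R_k|\ge2$, and $X_k+r\in\mathcal F_1$ for each $r\in R_k$. Since $\mathcal F_1$ has no three pairwise disjoint members, the sets $R_1,R_2,R_3$ have no system of distinct representatives. By Hall's theorem they are all equal to the same pair. Then every triple in $R$ contains a pair that is not heavy for any index. By (O4), the three disjoint sets $X_j+r_j$ all cross $\lambda_2$, a contradiction.

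So some index $k$ has no heavy pair. In the same way, some index $k'$ has no blocking pair. If $k\ne k'$, then every $j$ differs from one of them, and by (O4) the three sets $X_j+r_j$ again all cross $\lambda_2$. If $k=k'$, add two elements of $R$ to $X_k$ and one to each of the other parts. This partitions $N$ into three light sets. Both cases are impossible.\qed

\begin{thebibliography}{99}

\bibitem{AFPT09}
N.~Alon, M.~Feldman, A.~D. Procaccia, and M.~Tennenholtz.
Strategyproof approximation mechanisms for location on networks.
arXiv:0907.2049, 2009.

\bibitem{AFPT10}
N.~Alon, M.~Feldman, A.~D. Procaccia, and M.~Tennenholtz.
Strategyproof approximation of the minimax on networks.
\emph{Mathematics of Operations Research}, 35(3):513--526, 2010.

\bibitem{AFL86}
N.~Alon, P.~Frankl, and L.~Lov\'asz.
The chromatic number of Kneser hypergraphs.
\emph{Transactions of the AMS}, 298(1):359--370, 1986.

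\bibitem{GKSS26}
R.~Gomes, S.~Klumper, G.~Sch\"afer, and J.~Schl\"oter.
Improved lower bounds and output augmentation for facility location mechanisms.
arXiv:2607.20196, 2026.

\bibitem{Kriz92}
I.~\Kriz.
Equivariant cohomology and lower bounds for chromatic numbers.
\emph{Transactions of the AMS}, 333:567--577, 1992. Correction: 352:1951--1952, 2000.

\bibitem{Mat02}
J.~Matou\v{s}ek.
On the chromatic number of Kneser hypergraphs.
\emph{Proceedings of the AMS}, 130:2509--2514, 2002.

\bibitem{Meir19}
R.~Meir.
Strategyproof facility location for three agents on a circle.
In \emph{Proceedings of the 12th International Symposium on Algorithmic Game Theory (SAGT)}, pages 18--33, 2019.

\bibitem{PT09}
A.~D. Procaccia and M.~Tennenholtz.
Approximate mechanism design without money.
In \emph{Proceedings of the 10th ACM Conference on Electronic Commerce (EC)}, 2009.

\bibitem{RD25}
K.~Rogowski and M.~Dziubi\'nski.
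Improved approximation ratio for strategyproof facility location on a cycle.
arXiv:2505.12943, 2025.

\bibitem{RD26}
K.~Rogowski and M.~Dziubi\'nski.
Search and verification for strategyproof facility location on metric graphs.
arXiv:2611.05092, 2026.

\bibitem{SV02}
J.~Schummer and R.~V. Vohra.
Strategy-proof location on a network.
\emph{Journal of Economic Theory}, 104(2):405--428, 2002.

\bibitem{TYZ20}
P.~Tang, D.~Yu, and S.~Zhao.
Characterization of group-strategyproof mechanisms for facility location in strictly convex space.
In \emph{Proceedings of the 21st ACM Conference on Economics and Computation (EC)}, 2020. arXiv:1808.06320.

\end{thebibliography}
\end{document}
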